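\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\1}{{\bf 1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On semidirect products of vertex algebroids\\[3pt]
and the classification of graded simple modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li and Yamskulna proved that the graded simple modules for the vertex
algebra $V_B$ associated with a vertex $A$-algebroid $B$ correspond
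bijectively to the simple modules for the Lie algebroid
$B/A\partial A$. We give a short proof, for arbitrary $A$ and $B$. If
$U$ is a module for the Lie algebroid, then $B\oplus U$ is again a
vertex $A$-algebroid, and its vertex algebra already contains a
$V_B$-module whose lowest degree subspace is $U$. The facts about
$V_B$ that we use are proved from the axioms.
\end{abstract}

\section{Introduction}

A Lie algebra with a symmetric invariant bilinear form gives rise to
an $\N$-graded vertex algebra, the vacuum module for its affinization.
The graded simple modules for this vertex algebra are parametrized by
the simple modules for the Lie algebra (see [FZ, LL]). In this example
the degree zero subspace is $\C\1$. For $\beta\gamma$ systems and
chiral differential operators it is a larger commutative algebra $A$,
and the role of the Lie algebra passes to a vertex $A$-algebroid.
Gorbounov, Malikov and Schechtman [GMS] attached to each vertex
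$A$-algebroid $B$ an $\N$-graded vertex algebra $V_B$, generated by
\begin{equation}\label{elow}
(V_B)_{(0)}=A\quad\mbox{and}\quad (V_B)_{(1)}=B.
\end{equation}

In [LY], Li and Yamskulna showed that $W\mapsto W(0)$ is a bijection
from the equivalence classes of $\N$-graded simple $V_B$-modules to
those of simple modules for the Lie $A$-algebroid $B/A\partial A$. An
analogue for the chiral de Rham complex is in [MS]. The substantial
part of the theorem is that every module $U$ for the Lie algebroid
occurs as some $W(0)$. In [LY], $U$ is induced to a module for a Lie
algebra $\Lie$, and a theorem of [DLM] makes this a module for a
vertex algebra $V_\Lie$. One then factors out a submodule of
relations, proves by means of annihilators that the action descends to
$V_B$, and checks that $U$ has survived. Another route combines Zhu's
theory [Z] with a computation of the Zhu algebra of $V_B$. Arakawa,
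Chebotarov and Malikov made this computation when $A\partial A$ and
$B/A\partial A$ are free over $A$ [ACM, Theorem 3.1].

The purpose of this paper is to show that no separate construction of
modules is needed. We make $B\oplus U$ a vertex $A$-algebroid
$B\ltimes U$, in which $U$ is an abelian ideal that pairs to zero with
everything. By (\ref{elow}), applied to $B\ltimes U$, the space $U$
lies in degree one of $V_{B\ltimes U}$, and the $V_B$-submodule it
generates has lowest degree subspace $U$. Thus the survival of $U$ is
a special case of (\ref{elow}). This replaces all four of the steps
just described, and it uses neither Zhu's theory nor any freeness
assumption.

Since the argument rests on (\ref{elow}), we prove (\ref{elow}) in
full. We keep the definition of $V_B$ given in [LY], so the Lie
algebra $\Lie$, the space of relations $E$ and the statements of
Section 3 are due to [GMS] and [LY]. The verifications are shorter,
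because skew symmetry disposes of most of the cases. Apart from the
Poincar\'e--Birkhoff--Witt (PBW) theorem and the basic identities for
vertex algebras, the only result we quote is the standard existence
theorem, Theorem \ref{texist}. Regarding a module as a square-zero
ideal is a classical idea. For vertex algebras see
[LL, Section 4.8] and [Hua], where an extension is formed from a
module that is already given; here the extension is formed first, at
the level of algebroids, and it produces the module. For uniqueness we
borrow the diagonal argument from the isomorphism theorem for
semisimple Lie algebras [Hum, Section 14.2].

The paper is arranged in the following way. Section 2 contains the
definitions. In Section 3 we construct $V_B$ and prove (\ref{elow}).
In Section 4 we introduce $B\ltimes U$ and deduce the classification.

\section{Vertex algebras, vertex algebroids and Lie algebroids}

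In this section we fix notation and collect the definitions and
formulas to be used. All vector spaces are over $\C$.

For vertex algebras and their modules we follow [LL]. We write
$Y(v,x)=\sum_{n\in\Z}v_nx^{-n-1}$ and $\D v=v_{-2}\1$. On every module
for a vertex algebra $V$ one has $(\D v)_n=-nv_{n-1}$ and
\begin{align}
[u_m,v_n]&=\sum_{i\ge0}\binom mi(u_iv)_{m+n-i},\label{ecomm}\\
(u_mv)_n&=\sum_{i\ge0}(-1)^i\binom mi
\bigl(u_{m-i}v_{n+i}-(-1)^mv_{m+n-i}u_i\bigr).\label{eiter}
\end{align}
On $V$ itself one also has $[\D,v_n]=-nv_{n-1}$ and the skew symmetry
$Y(u,x)v=e^{x\D}Y(v,-x)u$, so that a $\D$-stable submodule of $V$ is a
two-sided ideal. By (\ref{eiter}), the conditions defining submodules
and homomorphisms need only be checked for the operators $v_n$ with
$v$ in a generating set.

For an $\N$-graded vertex algebra $V=\coprod_{k\in\N}V_{(k)}$, an
{\em $\N$-graded module} is a module $W=\coprod_{n\in\N}W(n)$ on which
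$v_m$ has degree $k-m-1$ for $v\in V_{(k)}$. It is {\em graded simple}
if it is nonzero and its only graded submodules are $0$ and $W$. As in
[LY], the grading of a graded simple module is normalized so that
$W(0)\ne0$.

We quote the following theorem of [FKRW, MP] (see [LL, Theorem 5.7.1]):

\begin{thm}\label{texist}
Let $V$ be a vector space with a vector $\1$, a subset $T$ and an
operator $d$ such that $d\1=0$. For $v\in T$ let
$v(x)=\sum_nv(n)x^{-n-1}\in{\rm Hom}(V,V((x)))$ satisfy
$$v(x)\1\in v+xV[[x]],\qquad [d,v(n)]=-nv(n-1).$$
Assume that for $u,v\in T$ some power of $x_1-x_2$ annihilates
$[u(x_1),v(x_2)]$, and that $\1$ generates $V$ under the operators
$v(n)$. Then $V$ has a unique vertex algebra structure with vacuum
$\1$ such that $Y(v,x)=v(x)$ for $v\in T$.
\end{thm}

From now on $A$ is a commutative associative algebra with identity
$e$. The next notion is that of [GMS, Br], in the form used in [LY].

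\begin{de}
A {\em vertex $A$-algebroid} is a vector space $B$ with a bilinear map
$*:A\times B\to B$ such that $e*b=b$, a bilinear bracket satisfying
the Leibniz identity $[b,[b',b'']]=[[b,b'],b'']+[b',[b,b'']]$, a
bracket-preserving linear map $\pi:B\to{\rm Der}\,A$, a symmetric
bilinear map $\la\cdot,\cdot\ra:B\times B\to A$, and a linear map
$\partial:A\to B$ with $\pi\partial=0$, such that for $a,a'\in A$ and
$b,b',b''\in B$,
\begin{align}
a*(a'*b)-(aa')*b&=\pi(b)(a)*\partial a'+\pi(b)(a')*\partial a,\label{v1}\\
[b,a*b']&=\pi(b)(a)*b'+a*[b,b'],\label{v2}\\
[b,b']+[b',b]&=\partial\la b,b'\ra,\label{v3}\\
\partial(aa')&=a*\partial a'+a'*\partial a,\label{v4}\\
[b,\partial a]&=\partial(\pi(b)(a)),\label{v5}\\
\pi(a*b)&=a\pi(b),\label{v6}\\
\la a*b,b'\ra&=a\la b,b'\ra-\pi(b)\pi(b')(a),\label{v7}\\
\pi(b)\la b',b''\ra&=\la[b,b'],b''\ra+\la b',[b,b'']\ra,\label{v8}\\
\la b,\partial a\ra&=\pi(b)(a).\label{v9}
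\end{align}
\end{de}

Fix such a $B$. The letters $a,a'$ will always denote elements of $A$,
and $b,b'$ elements of $B$. Set $C=A\oplus B$, with $A$ in degree $0$
and $B$ in degree $1$, and write $a*a'=aa'$. For $i=0,1$ define
products $u_iv$ of degree $-i-1$ on $C$ by
$$b_0b'=[b,b'],\qquad b_0a=-a_0b=\pi(b)(a),\qquad b_1b'=\la b,b'\ra,$$
the remaining products being zero.

\begin{lem}
For $u,v,w\in C$ and $i=0,1$ we have
\begin{gather}
(\partial a)_0v=0,\qquad(\partial a)_1v=-a_0v,\label{c1}\\
u_1v=v_1u,\qquad u_0v+v_0u=\partial(u_1v),\label{c2}\\
u_0(v_iw)=(u_0v)_iw+v_i(u_0w).\label{c3}
\end{gather}
\end{lem}

\begin{proof}
The symmetry of the pairing and (\ref{v3}) give (\ref{c2}). By
(\ref{v3}), (\ref{v5}) and (\ref{v9}) we have $[\partial a,b]=0$, and
together with $\pi\partial=0$ and (\ref{v9}) this gives (\ref{c1}). In
(\ref{c3}) take $u,v,w\in A\cup B$. If all three lie in $B$, it is the
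Leibniz identity or (\ref{v8}). If exactly one lies in $A$ and $i=0$,
it says that $\pi$ preserves brackets. In the other cases every term
has negative degree and so vanishes.
\end{proof}

Let $A\partial A$ be the span of the elements $a*\partial a'$. By
(\ref{v1})--(\ref{v6}), it is stable under $a*{}$ and $[b,\cdot]$,
contains $[b,b']+[b',b]$, and is killed by $\pi$. Hence
$$\g=B/A\partial A$$
is a Lie algebra acting on $A$ by derivations. It is an $A$-module by
(\ref{v1}), and it inherits (\ref{v2}) and (\ref{v6}); that is, $\g$
is a {\em Lie $A$-algebroid}. By a {\em $\g$-module} we always mean a
module for this Lie algebroid. In terms of $B$, this is a unital
$A$-module $U$ with a bilinear map $B\times U\to U$ such that for
$w\in U$,
\begin{align}
[b,b']w&=b(b'w)-b'(bw),& b(aw)&=\pi(b)(a)w+a(bw),\label{m1}\\
(a*b)w&=a(bw),& (\partial a)w&=0.\label{m2}
\end{align}

\section{Lie algebras and vertex algebras associated with vertex
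algebroids}

In this section we define $V_B$ as in [LY] and determine its
subspaces of degrees zero and one.

For $f\in\C[t,t^{-1}]$ write $\dot f=df/dt$. On
$C\otimes\C[t,t^{-1}]$ define
\begin{equation}\label{ebracket}
[u\otimes f,v\otimes g]=u_0v\otimes fg+u_1v\otimes\dot fg,
\end{equation}
and let $K$ be the span of the elements
$\hat\partial(a\otimes f)=\partial a\otimes f+a\otimes\dot f$.

\begin{prop}
The bracket {\rm(\ref{ebracket})} makes
$\Lie=(C\otimes\C[t,t^{-1}])/K$ a Lie algebra.
\end{prop}

\begin{proof}
Let $\alpha=u\otimes f$, $\beta=v\otimes g$, $\gamma=w\otimes h$. By
(\ref{c1}) and (\ref{c2}),
$$[K,\gamma]=0,\qquad
[\alpha,\beta]+[\beta,\alpha]=\hat\partial(u_1v\otimes fg)\in K.$$
So $K$ is a two-sided ideal, the bracket on $\Lie$ is skew-symmetric,
and
$$J=[\alpha,[\beta,\gamma]]-[\beta,[\alpha,\gamma]]
-[[\alpha,\beta],\gamma]$$
is skew-symmetric in $\alpha,\beta$. A term of $J$ involving two
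products with subscript $1$ vanishes for reasons of degree. Therefore
$$J=P\otimes fgh+Q\otimes\dot fgh+R\otimes f\dot gh,$$
where $P,Q,R\in C$ depend only on $u,v,w$. By (\ref{c3}), $J=0$
whenever $f=1$, so $P=R=0$. By skew symmetry $J=0$ whenever $g=1$, so
$Q=0$.
\end{proof}

Write $v(n)$ for the image of $v\otimes t^n$ in $\Lie$. Then
$(\partial a)(n)=-na(n-1)$, and $\Lie$ is graded by $\deg a(n)=-n-1$,
$\deg b(n)=-n$. Since $d/dt$ preserves both $t^{-1}\C[t^{-1}]$ and
$\C[t]$, we have $\Lie=\Lie^{<0}\oplus\Lie^{\ge0}$, where the summands
are the subalgebras spanned by the $v(n)$ with $n<0$ and with $n\ge0$.
The subalgebra $\Lie^{<0}$ is $\N$-graded. In degrees $0$ and $1$ its
only relations are $a(-2)=(\partial a)(-1)$, so these two subspaces
are $A(-1)\cong A$ and $B(-1)\cong B$.

Set
$$V_\Lie=U(\Lie)\otimes_{U(\Lie^{\ge0})}\C,\qquad\1=1\otimes1,$$
where $\C$ is the trivial module. By the PBW theorem
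$V_\Lie\cong U(\Lie^{<0})$ is $\N$-graded, and
\begin{equation}\label{epbw}
(V_\Lie)_{(0)}=S(A),\qquad(V_\Lie)_{(1)}=S(A)\otimes B,
\end{equation}
where the symmetric algebra $S(A)$ acts through the commuting
operators $a(-1)$. We identify $v\in C$ with $v(-1)\1$.

Theorem \ref{texist} applies with $T=C$. Indeed, the grading shows
that $v(x)$ maps $V_\Lie$ to $V_\Lie((x))$; the derivation $-d/dt$ of
$\Lie$ preserves $\Lie^{\ge0}$ and so induces $d$; and
$(x_1-x_2)^2[u(x_1),v(x_2)]=0$ by (\ref{ebracket}). Thus $V_\Lie$ is a
vertex algebra generated by $C$, with $v_n=v(n)$ for $v\in C$, and it
is an $\N$-graded vertex algebra by (\ref{eiter}). By
(\ref{ebracket}), its products $u_0v$ and $u_1v$ extend those of $C$.
Moreover,
\begin{equation}\label{eD}
\D a=a(-2)\1=\partial a,\qquad
a_{-2}a'=a'(-1)a(-2)\1=a'_{-1}\partial a.
\end{equation}

Let $E=E_0\oplus E_1$ be the graded subspace of $V_\Lie$ spanned by
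$e-\1$ and the elements
$$r(a,v)=a_{-1}v-a*v\qquad(a\in A,\ v\in C).$$
Let $I$ be the ideal generated by $E$, and define
$$V_B=V_\Lie/I.$$

\begin{lem}\label{lE}
We have $v_nE\subset E$ for $v\in C$ and $n\ge0$.
\end{lem}

\begin{proof}
Operators of degree less than $-1$ kill $E$, and
$a_0=-(\partial a)_1$. So it suffices to consider $b_0$ and $b_1$.
Clearly $b_0(e-\1)=0$ and $b_1E_0=0$. The operator $b_0$ is a
derivation of the product $a_{-1}v$ by (\ref{ecomm}), and of the
product $a*v$ by (\ref{v2}) and because $\pi(b)\in{\rm Der}\,A$. Hence
$b_0r(a,v)=r(b_0a,v)+r(a,b_0v)$. Finally, by (\ref{ecomm}) and
(\ref{v7}),
\[
b_1r(a,b')=a_{-1}\la b,b'\ra-\pi(b')\pi(b)(a)-\la b,a*b'\ra
=r(a,\la b,b'\ra).\qedhere
\]
\end{proof}

We can now prove (\ref{elow}) (cf. [GMS] and [LY, Theorem 4.5]):

\begin{thm}\label{tlow}
The $\N$-graded vertex algebra $V_B$ is generated by $C$, and the
natural maps $A\to(V_B)_{(0)}$ and $B\to(V_B)_{(1)}$ are bijective.
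The products $u_0v$ and $u_1v$ of $V_B$ extend those of $C$, and
$$\1=e,\qquad\D a=\partial a,\qquad a_{-1}v=a*v\quad(v\in C).$$
Every inclusion $B\subset\tilde B$ of vertex $A$-algebroids extends to
a grading-preserving homomorphism $V_B\to V_{\tilde B}$ that is the
identity on $A$.
\end{thm}

\begin{proof}
The operators $a*{}$ on $C$ commute with each other, since the right
side of (\ref{v1}) is symmetric in $a,a'$. So by (\ref{epbw}) there is
a linear map $p:(V_\Lie)_{(0)}\oplus(V_\Lie)_{(1)}\to C$ with
$$p(\1)=e,\qquad p(b)=b,\qquad p(a_{-1}w)=a*p(w).$$
It is the identity on $C$, and its kernel contains $E$ and is stable
under $S(A)$. By induction on the number of factors $a_{-1}$ we have
$w-p(w)\in I$. For the bijectivity it therefore suffices to prove that
$p$ kills $I_{(0)}+I_{(1)}$.

The subspace $U(\Lie)\C[\D]E$ is a $\D$-stable submodule, so it equals
$I$. By Lemma \ref{lE} and the formula $[\D,v_n]=-nv_{n-1}$, the space
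$\C[\D]E$ is stable under $\Lie^{\ge0}$. Hence
$I=U(\Lie^{<0})\C[\D]E$, and
$$I_{(0)}+I_{(1)}=S(A)\bigl(E+\D E_0+B(-1)E_0\bigr).$$
It remains to show that $p$ kills $\D s$ and $b_{-1}s$ for $s\in E_0$.
Skew symmetry gives $b_{-1}s=s_{-1}b+\D(b_0s)$, where $b_0s\in E_0$,
so we may consider $\D s$ and $s_{-1}b$ instead. For $s=e-\1$ we have
$\D s=\partial e=0$ by (\ref{v4}), and $s_{-1}b=r(e,b)$. For
$s=r(a,a')$, formulas (\ref{eiter}) and (\ref{eD}) give
\begin{align*}
p(\D s)&=a'*\partial a+a*\partial a'-\partial(aa'),\\
p(s_{-1}b)&=p\bigl(a_{-1}a'_{-1}b+a_{-2}a'_0b+a'_{-2}a_0b
-(aa')_{-1}b\bigr)\\
&=a*(a'*b)-\pi(b)(a')*\partial a-\pi(b)(a)*\partial a'-(aa')*b.
\end{align*}
These vanish by (\ref{v4}) and (\ref{v1}). This proves the
bijectivity, and the stated formulas hold by construction.

An inclusion $B\subset\tilde B$ induces a homomorphism
$\Lie\to\tilde\Lie$ carrying $\Lie^{\ge0}$ into $\tilde\Lie^{\ge0}$,
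hence a graded $\Lie$-module map $V_\Lie\to V_{\tilde\Lie}$ preserving
the vacuum. This is a vertex algebra homomorphism because $C$
generates $V_\Lie$. It carries $E$ into $\tilde E$, so it passes to
the quotients.
\end{proof}

\section{Semidirect products and graded simple modules}

In this section we find each $\g$-module $U$ as the lowest degree
subspace of a $V_B$-submodule of $V_{B\ltimes U}$, and then we
classify the graded simple $V_B$-modules.

Let $W$ be an $\N$-graded $V_B$-module. By (\ref{ecomm}) and
$(\partial a)_n=-na_{n-1}$, the Lie algebra $\Lie$ acts on $W$ through
$v(n)\mapsto v_n$. Write $\Lie=\Lie_+\oplus\Lie_0\oplus\Lie_-$ for the
decomposition into positive, zero and negative degrees; $\Lie_0$ is
spanned by the $a(-1)$ and $b(0)$. We begin with two standard facts
(cf. [LY, Proposition 4.8]).

\begin{lem}\label{ltop}
{\rm(1)} The space $W(0)$ is a $\g$-module, with $aw=a_{-1}w$ and
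$bw=b_0w$.

{\rm(2)} Let $N\subset W(k)$ be a subspace with $\Lie_-N=0$ and
$\Lie_0N\subset N$, for example a $\g$-submodule of $W(0)$. Then the
$V_B$-submodule $\la N\ra$ generated by $N$ is graded, equals $N$ in
degree $k$, and is zero in lower degrees.
\end{lem}

\begin{proof}
(1) Operators of negative degree kill $W(0)$, so on $W(0)$ formula
(\ref{eiter}) reduces to $(aa')_{-1}=a_{-1}a'_{-1}$ and
$(a*b)_0=a_{-1}b_0$. Also $e_{-1}=1$ and $(\partial a)_0=0$, and
(\ref{m1}) follows from (\ref{ecomm}).

(2) Since $C$ generates $V_B$, we have
$\la N\ra=U(\Lie)N=U(\Lie_+)N$.
\end{proof}

The following observation is the key to the proof:

\begin{prop}\label{psemi}
Let $U$ be a $\g$-module. Then $B\oplus U$ is a vertex $A$-algebroid,
denoted by $B\ltimes U$, with the same map $\partial$ and with
\begin{align*}
a*(b+w)&=a*b+aw,&[b+w,b'+w']&=[b,b']+bw'-b'w,\\
\pi(b+w)&=\pi(b),&\la b+w,b'+w'\ra&=\la b,b'\ra
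\end{align*}
for $w,w'\in U$.
\end{prop}

\begin{proof}
The projection onto $B$ preserves all the operations, and $\pi$ and
the pairing factor through it. So only the $U$-components of the
axioms with values in $B\oplus U$ need to be checked. For the Leibniz
identity, this is the $U$-component of the Jacobi identity in the
semidirect product Lie algebra $\g\ltimes U$. The unit axiom and
(\ref{v1}) say that $U$ is an $A$-module. Axiom (\ref{v2}) reads
$$b(aw')-(a*b')w=\pi(b)(a)w'+a(bw'-b'w),$$
and (\ref{v5}) reads $(\partial a)w=0$; these hold by (\ref{m1}) and
(\ref{m2}). In (\ref{v3}) and (\ref{v4}) both sides have
$U$-component zero.
\end{proof}

Call an $\N$-graded $V_B$-module $W$ {\em minimal} if it is generated
by $W(0)$ and every nonzero graded submodule has nonzero intersection
with $W(0)$.

\begin{thm}\label{tmin}
For every $\g$-module $U$ there is a minimal $V_B$-module $L(U)$ with
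$L(U)(0)\cong U$ as a $\g$-module. It is unique up to graded
isomorphism.
\end{thm}

\begin{proof}
By Theorem \ref{tlow}, applied to $B\ltimes U$ and to the inclusion
$B\subset B\ltimes U$, the vertex algebra $V_{B\ltimes U}$ is an
$\N$-graded $V_B$-module containing $U$ in degree one, and for
$w\in U$,
$$a_{-1}w=aw,\qquad b_0w=bw,\qquad a_0w=-\pi(w)(a)=0,\qquad
b_1w=\la b,w\ra=0.$$
Operators of degree less than $-1$ also kill $U$. Thus $\Lie_-U=0$ and
$\Lie_0U\subset U$. By Lemma \ref{ltop}, the submodule $\la U\ra$,
with its degrees lowered by one, is an $\N$-graded $V_B$-module whose
degree zero subspace is the $\g$-module $U$. Let $L(U)$ be its
quotient by the sum of all graded submodules that vanish in degree
zero. Then $L(U)$ is minimal and $L(U)(0)=U$.

For the uniqueness, let $W$ and $W'$ be minimal, and let
$N\subset W(0)\oplus W'(0)$ be the graph of a $\g$-module isomorphism.
By Lemma \ref{ltop}, the submodule $\la N\ra$ of $W\oplus W'$ has
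degree zero subspace $N$. So $\la N\ra\cap W$ and $\la N\ra\cap W'$
vanish in degree zero, and by minimality they are zero. The
projections of $\la N\ra$ to $W$ and $W'$ are therefore injective.
They are surjective because $W(0)$ and $W'(0)$ generate. Hence
$W\cong\la N\ra\cong W'$.
\end{proof}

We arrive at the classification theorem [LY, Theorem 4.14]:

\begin{thm}\label{tmain}
Let $B$ be any vertex $A$-algebroid. The maps $U\mapsto L(U)$ and
$W\mapsto W(0)$ are mutually inverse bijections between the
equivalence classes of simple modules for the Lie $A$-algebroid
$B/A\partial A$ and the equivalence classes of $\N$-graded simple
$V_B$-modules.
\end{thm}

\begin{proof}
Let $U$ be simple. A nonzero graded submodule of $L(U)$ meets $U$ in a
nonzero $\g$-submodule, so it contains $U$ and equals $L(U)$. Thus
$L(U)$ is graded simple, and $L(U)(0)\cong U$.

Conversely, let $W$ be graded simple. Since $W(0)\ne0$, the module $W$
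is minimal, so $W\cong L(W(0))$ by Theorem \ref{tmin}. If $N$ is a
nonzero $\g$-submodule of $W(0)$, then $\la N\ra=W$, and $N=W(0)$ by
Lemma \ref{ltop}. Thus $W(0)$ is simple.
\end{proof}

\begin{rem}
In [LY], $L(U)$ denotes $M(U)/J(U)$, where $M(U)$ is induced from the
$(\Lie_0\oplus\Lie_-)$-module $U$ and $J(U)$ is the largest graded
submodule meeting $U$ trivially. This is the same module as ours.
Indeed, $M(U)$ maps onto our $L(U)$ by a map that is the identity on
$U$. The kernel therefore lies in $J(U)$, and the image of $J(U)$ is
zero by minimality. So [LY, Theorem 4.12] is recovered as well.
\end{rem}

\begin{rem}
A graded simple module $W$ is also simple as an ungraded module. If
the highest nonzero component of $w\in W$ has degree $n$, then that
component generates $W$, so some element of $U(\Lie)$ of degree $-n$
sends it to a nonzero vector of $W(0)$. This element kills the lower
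components of $w$, and hence $w$ generates $W$.
\end{rem}

\end{document}
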